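\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\vt}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ran}{ran}

\title[Hereditary families beyond Polish spaces]{Comeager hereditary families of compact sets beyond Polish spaces}
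\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Banáš proved that, for Polish $X$, each comeager hereditary subset of the
hyperspace $\K(X)$ has a dense hereditary $G_\delta$ subset. We prove this for
every Hausdorff space $X$ such that $\K(X)$ is Choquet, and so for all
\v Cech-complete spaces. We also prove it for every metrizable $X$ such that
$\K(X)$ is productively Baire. The latter condition is necessary and sufficient
for the conclusion to persist under products with completely metrizable spaces
and dense metrizable extensions. For separable metrizable $X$, the conclusion
holds exactly when $\K(X)$ is Baire. Two ZFC examples show that neither
separability nor metrizability can be omitted from this equivalence.
\end{abstract}

\maketitle

\section{Introduction}

For a Hausdorff space $X$, we write $\K(X)$ for the Vietoris hyperspace of its
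compact subsets, the empty set included. A subset of $\K(X)$ is
\emph{hereditary} if it contains all compact subsets of each of its members. In
the terminology of Matheron and Zelený~\cite{MZ05}, it is \emph{big} if it has a
subset which is hereditary, dense and $G_\delta$ in $\K(X)$. We call $X$ an
\emph{MZ space} if all comeager hereditary subsets of $\K(X)$ are big.

Whether Polish spaces are MZ spaces was the question posed in
\cite[Problem~2.1]{MZ05} and \cite[Problem~6.9]{MZ07}. Matheron and Zelený
settled the case of coanalytic families, and also the general case provided that
$\omega_1^{L[x]}<\omega_1$ for all reals $x$
\cite[Theorems~2.2 and~2.9]{MZ05}. Banáš~\cite{Ba26} recently answered the
question positively in ZFC. His proof uses a countable base to produce countably
many exceptional sets, and completeness to apply the Baire theorem to the
supersets of a given compact set. It ends with a criterion for bigness in Polish
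spaces \cite[Corollary~2.5]{MZ05}.

We study which hypotheses on $X$ are really needed. Our first result removes
separability and metrizability. In the Banach--Mazur game on a space, players I
and II alternately choose the terms of a decreasing sequence of nonempty open
sets. The space is \emph{Choquet} if II has a strategy which makes the
intersection nonempty.

\begin{theorem}\label{thm:choquet}
Let $X$ be a Hausdorff space such that $\K(X)$ is Choquet. Then $X$ is an MZ
space. In particular, all \v Cech-complete spaces, and hence all completely
metrizable spaces and all locally compact Hausdorff spaces, are MZ spaces.
\end{theorem}

For metrizable spaces the completeness assumption can be weakened further. A
space is \emph{productively Baire} if its product with every Baire space is
Baire.

\begin{theorem}\label{thm:metric}
For a metrizable space $X$, the following are equivalent.
\begin{enumerate}
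\item[(a)] $\K(X)$ is productively Baire.
\item[(b)] For every completely metrizable $Y$, every metrizable space
containing $X\times Y$ as a dense subspace is an MZ space.
\end{enumerate}
In particular, {\rm(a)} implies that $X$ is an MZ space.
\end{theorem}

The hyperspace of an MZ space is always Baire (Lemma~\ref{lem:necessary}), so the
strongest conceivable result would be the converse of this fact. The converse
holds for separable metrizable spaces, with no definability assumption on the
space.

\begin{corollary}\label{cor:separable}
A separable metrizable space $X$ is an MZ space if and only if $\K(X)$ is Baire.
\end{corollary}

Lemma~\ref{lem:A} gives a subspace of the Cantor set to which this corollary
applies and Theorem~\ref{thm:choquet} does not. For general spaces the converse
is false.

\begin{theorem}\label{thm:examples}
In ZFC, each of the following classes contains a space which is not an MZ space:
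\begin{enumerate}
\item[(i)] metrizable spaces $X$ of weight $\omega_1$ such that $\K(X)$ is Baire;
\item[(ii)] separable Tychonoff spaces $X$ such that $\K(X)$ is productively
Baire.
\end{enumerate}
\end{theorem}

By (ii), one cannot replace ``Choquet'' by ``productively Baire'' in
Theorem~\ref{thm:choquet}. Note that Theorem~\ref{thm:metric} characterizes a
stable form of the MZ property. We do not obtain an intrinsic description of the
individual nonseparable metrizable MZ spaces.

Our starting point is a criterion valid in all Hausdorff spaces. For a finite
family $\cU$ of nonempty open subsets of $X$, put
\[
\vt{\cU}=\Bigl\{K\in\K(X):K\subseteq\bigcup\cU
\text{ and }K\cap U\neq\varnothing\text{ for all }U\in\cU\Bigr\}.
\]
These sets, including $\vt{\varnothing}=\{\varnothing\}$, form a base of $\K(X)$.
Given $\cA\subseteq\K(X)$, let $\Gamma(\cA)$ be the game in which I and II
alternately choose such families $\cU_0,\cV_0,\cU_1,\cV_1,\ldots$ with
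\[
\vt{\cU_0}\supseteq\vt{\cV_0}\supseteq\vt{\cU_1}\supseteq\vt{\cV_1}\supseteq\cdots.
\]
Player II wins if all compact subsets of $\bigcap_n\bigcup\cV_n$ belong to $\cA$.

\begin{theorem}\label{thm:game}
Let $X$ be Hausdorff and let $\cA\subseteq\K(X)$. Player II has a winning
strategy in $\Gamma(\cA)$ if and only if $\cA$ contains the intersection of
countably many dense open hereditary subsets of $\K(X)$.
\end{theorem}

The proofs do not rely on the theorems of \cite{Ba26} or \cite{MZ05}, but several
ideas are borrowed. The observation that $K\cup L\in\vt{\cU}$ whenever
$L\in\vt{\cU}$ and $K\subseteq\bigcup\cU$ is compact is used in
\cite[Lemma~2.1]{Ba26}. Shrinking a finite family once for each of its
subfamilies is the usual device in the Kuratowski--Mycielski theorem. Genericity
over countable models is familiar from proper forcing. The constructions with
stationary sets, including the pressing-down argument, adapt the barely Baire
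spaces of Fleissner and Kunen~\cite{FK78}.

\section{Preliminary lemmas}

All spaces are Hausdorff. The spaces in the theorems may be assumed nonempty. A
set is comeager if it contains a countable intersection of dense open sets.
Preimages of dense open sets under continuous open maps are dense and open. A
subset of a dense subspace is meager in that subspace if and only if it is meager
in the whole space. We also use the following classical results.

\begin{itemize}
\item The \emph{Banach--Mazur theorem} \cite[8.33]{Ke95}: in any nonempty space,
a set $A$ is comeager if and only if II has a strategy in the Banach--Mazur game
which makes the intersection a subset of $A$.
\item The \emph{Banach category theorem}: a set which is meager in a
neighbourhood of each of its points is meager. Consequently, for each nonmeager
set $N$ there is a nonempty open $W$ such that $N\cap W$ is a dense Baire
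subspace of $W$.
\item \emph{Krom's theorem} \cite{Kr74}: for each space $Z$ there is a metrizable
$Z'$ such that, for every $P$, the product $Z\times P$ is Baire if and only if
$Z'\times P$ is. Thus being productively Baire can be tested on metrizable Baire
spaces.
\item Baire spaces with a countable $\pi$-base are productively Baire
\cite{Ox61}. So are completely metrizable spaces; see, for example, \cite{Mo06}.
\end{itemize}

A \emph{cell} is a finite, possibly empty, family of pairwise disjoint nonempty
open sets. Finite sets are dense in $\K(X)$. A finite set $\{x_1,\ldots,x_r\}$
has a neighbourhood base of sets $\vt{U_1,\ldots,U_r}$, where
$\{U_1,\ldots,U_r\}$ is a cell and $x_i\in U_i$. If $X$ is dense in $X'$, then
$\K(X)$ is a dense subspace of $\K(X')$. For metrizable $X$, we denote by $\wh X$
its completion in a fixed compatible metric. The space $\K(\wh X)$ is then
completely metrizable.

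\begin{lemma}\label{lem:maps}
The union map $\K(X)^r\to\K(X)$ is continuous and open, and it sends
$\vt{\cU_1}\times\cdots\times\vt{\cU_r}$ onto $\vt{\cU_1\cup\cdots\cup\cU_r}$.
For nonempty $Y$, the map $\K(X\times Y)\to\K(X)$ induced by the projection is
also continuous and open.
\end{lemma}

\begin{proof}
Continuity is immediate from the definition of the topology. By normality of
compact Hausdorff spaces, each $L\in\vt{U_1,\ldots,U_m}$ is a union of nonempty
compact sets $L_i\subseteq U_i$. This proves the assertion about unions. Choosing
$y_i\in V_i$ and forming $\bigcup_iL_i\times\{y_i\}$, we also see that the second
map sends $\vt{U_1\times V_1,\ldots,U_m\times V_m}$ onto $\vt{U_1,\ldots,U_m}$.
Sets of the former type constitute a base of $\K(X\times Y)$.
\end{proof}

In particular, if $\cV$ is a cell and $\cV'\subseteq\cV$, then union is a
homeomorphism
\begin{equation}\label{eq:split}
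\vt{\cV'}\times\vt{\cV\setminus\cV'}\longrightarrow\vt{\cV}.
\end{equation}

\begin{lemma}\label{lem:necessary}
Let $X$ be an MZ space. Then $\K(X)$ is Baire. Moreover, if $S\subseteq X$ and
$\K(X\setminus S)$ is comeager in $\K(X)$, then $S$ is meager.
\end{lemma}

\begin{proof}
Suppose that some $\vt{\cU}$ is meager. Let $O$ be the nonempty open set of all
$L\in\K(X)$ which meet every member of $\cU$. If $F\in O$ is finite, then
$F\cap\bigcup\cU\in\vt{\cU}$. Hence $F$ has a neighbourhood $\vt{\cV}$, where
$\cV$ is a cell with a subfamily $\cV'$ such that $\vt{\cV'}\subseteq\vt{\cU}$.
This neighbourhood is meager by \eqref{eq:split}. By the Banach category theorem,
$O$ has a dense open meager subset, so $O$ is meager. Its complement is comeager
and hereditary but not dense, a contradiction.

For the second assertion, take a dense hereditary $G_\delta$ set
$\cH\subseteq\K(X)$ contained in $\K(X\setminus S)$. Then $\{x:\{x\}\in\cH\}$ is
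a dense $G_\delta$ subset of $X$ which misses $S$.
\end{proof}

The next lemma will supply sets $S$ which violate this condition. Here $\vt U$ is
the set of nonempty compact subsets of $U$.

\begin{lemma}\label{lem:avoid}
Let $X$ be a metric space without isolated points, let $U\subseteq X$ be nonempty
and open, and let $S\subseteq U$. If $S\times\vt U$ is meager in $X\times\K(X)$,
then $\K(X\setminus S)$ is comeager in $\K(X)$.
\end{lemma}

\begin{proof}
Cover $S\times\vt U$ by an increasing sequence of closed nowhere dense sets
$R_n$, and put
\[
G_n=\{(A,B)\in\K(X)^2:(A\times\{B\})\cap R_n=\varnothing\}.
\]
This set is open, by compactness of $A$. It is also dense: given a nonempty open
set $\vt{U_1,\ldots,U_r}\times O$, shrink $U_i$ and $O$, for $i=1,\ldots,r$ in
turn, so that $U_i\times O$ misses $R_n$.

Let $\cE_n$ consist of all $L$ for which there is a cell $\cV$, with members of
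diameter less than $2^{-n}$, such that $L\in\vt{\cV}$, each $V\in\cV$ contains at
least two points of $L$, and
\[
\Bigl(L\setminus\bigcup\cV',\,L\cap\bigcup\cV'\Bigr)\in G_n
\qquad\text{for all }\cV'\subseteq\cV.
\]
For fixed $\cV$, these conditions define a dense open subset of $\vt{\cV}$, by
\eqref{eq:split}. So $\cE_n$ is dense and open in $\K(X)$.

Suppose that $L\in\bigcap_n\cE_n$ and $a\in L\cap S$. The set $L$ has no isolated
points and has arbitrarily fine partitions into relatively clopen sets. Hence
there is a nonempty set $B\subseteq U\cap L\setminus\{a\}$ which is clopen in
$L$. For large $n$, the distance between $B$ and $L\setminus B$ exceeds $2^{-n}$.
Then $B=L\cap\bigcup\cV'$ for a subfamily $\cV'$ of the cell witnessing
$L\in\cE_n$. Thus $(a,B)\notin R_n$ for all large $n$, although
$(a,B)\in S\times\vt U$. This contradiction shows that
$\bigcap_n\cE_n\subseteq\K(X\setminus S)$.
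\end{proof}

The remaining two lemmas are not needed for Theorems~\ref{thm:choquet}
and~\ref{thm:game}. A \emph{model} is a countable elementary submodel of
$H(\theta)$, where $\theta$ is a fixed regular cardinal, sufficiently large for
the spaces under discussion. A \emph{dense family} in a space $Z$ is a family of
nonempty open sets whose union is dense. Let $M$ be a model containing $Z$ (with
its topology). A point $z\in Z$ is \emph{$M$-generic} if, for every dense family
$\cD\in M$, it lies in a member of $\cD\cap M$.

In a power $\Lambda^\omega$ the set $\Lambda$ is always discrete, and $[s]$
denotes the set of extensions of a finite sequence $s$.

\begin{lemma}\label{lem:generic}
Let $Z$ be a nonempty space. In {\rm(ii)--(v)}, let $M$ be a model containing the
spaces involved.
\begin{enumerate}
\item[(i)] For each $p\in H(\theta)$, comeager many points of $Z$ are $M$-generic
for some model $M$ containing $Z$ and $p$.
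\item[(ii)] If $Z$ is completely metrizable, then every nonempty open subset of
$Z$ belonging to $M$ contains an $M$-generic point.
\item[(iii)] An $M$-generic point lies in every comeager set belonging to $M$.
Its image under a continuous open map belonging to $M$ is $M$-generic.
\item[(iv)] If $L$ is $M$-generic in $\K(Z)$, then all points of $L$ are
$M$-generic in $Z$.
\item[(v)] If $\lambda$ is an infinite cardinal and $f$ is $M$-generic in
$\lambda^\omega$, then $\ran f=M\cap\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) During the Banach--Mazur game, II chooses models
$M_0\subseteq M_1\subseteq\cdots$ such that $M_n$ contains $Z$, $p$ and the $n$th
move $O_n$ of I. In round $n$, she takes a dense family $\cD_n\in M_n$, chooses
$D\in\cD_n\cap M_n$ meeting $O_n$, and plays $D\cap O_n$. By bookkeeping, she
arranges that every dense family in the model $M=\bigcup_nM_n$ occurs as some
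$\cD_n$. Every point in the intersection of the run is then $M$-generic, and the
Banach--Mazur theorem applies.

(ii) List the dense families in $M$ as $(\cD_n)$ and fix a compatible complete
metric in $M$. Starting from the given open set, choose nonempty open sets
$O_n\in M$ of diameter less than $2^{-n}$, such that the closure of $O_n$ lies in
the preceding set and in a member of $\cD_n\cap M$. Their common point is
$M$-generic.

(iii) A comeager set in $M$ contains an intersection of dense open sets
$D_n\in M$, and each $\{D_n\}$ is a dense family. For the second assertion, the
nonempty preimages of the members of a dense family $\cD\in M$ form a dense
family in $M$. By elementarity, any such preimage which belongs to $M$ is the
preimage of a member of $\cD\cap M$.

(iv) Let $\cD\in M$ be a dense family in $Z$. The sets $\vt{\cU}$ such that each
member of $\cU$ lies in a member of $\cD$ form a dense family in $\K(Z)$, which
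belongs to $M$. So $L\in\vt{\cU}$ for some such $\cU\in M$. As $\cU$ is finite,
each of its members belongs to $M$, and hence lies in a member of $\cD\cap M$.

(v) For each $n$, the dense family of the sets $\{g:g(n)=\alpha\}$,
$\alpha<\lambda$, shows that $f(n)\in M$. For $\alpha\in M\cap\lambda$, the dense
open set $\{g:\alpha\in\ran g\}$ belongs to $M$ and so contains $f$.
\end{proof}

The following lemma takes the place of the Kuratowski--Ulam theorem. It keeps the
model unchanged, so it can be applied infinitely many times in succession.

\begin{lemma}\label{lem:extend}
Let $P$ be productively Baire, let $M$ be a model containing $P$ and $Z$, and let
$z\in Z$ be $M$-generic. Every nonempty open $O\subseteq P$ with $O\in M$
contains a point $p$ such that $(z,p)$ is $M$-generic in $Z\times P$.
\end{lemma}

\begin{proof}
First, for any space $T$, a comeager set $C\subseteq T\times O$ has comeager
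projection to $T$. Otherwise the projection would miss a dense Baire subspace $B$
of some nonempty open $W\subseteq T$. But $B\times O$ is Baire and dense in
$W\times O$, so it meets $C$.

Let $\Lambda\in M$ be the set of all open subsets of $Z\times P$ and all dense
families in $Z\times P$. Let $C$ consist of those
$(f,z',p)\in\Lambda^\omega\times Z\times O$ such that, for every $n$,
\[
f(n)\text{ is a dense family}
\quad\Longrightarrow\quad
(z',p)\in f(k)\in f(n)\text{ for some }k.
\]
For each $n$ this condition defines a dense open set, so $C$ is comeager. Its
projection to $\Lambda^\omega\times Z$ therefore contains an intersection
$\bigcap_jE_j$ of dense open sets. Since $C\in M$, we may take $(E_j)\in M$.

Let $s\in\Lambda^{<\omega}\cap M$ and $j\in\omega$. The nonempty open sets
$W\subseteq Z$ such that $[t]\times W\subseteq E_j$ for some finite $t\supseteq s$
form a dense family in $M$. By genericity of $z$ and elementarity, there is
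$t\in\Lambda^{<\omega}\cap M$ extending $s$ with $[t]\times\{z\}\subseteq E_j$.
Alternate such extensions, for $j=0,1,\ldots$, with appending the elements of the
countable set $\Lambda\cap M$ one at a time. This yields $f$ with
$\ran f=\Lambda\cap M$ and $(f,z)\in\bigcap_jE_j$. Choose $p$ with
$(f,z,p)\in C$. By the definition of $C$, the pair $(z,p)$ is $M$-generic.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Fix a winning strategy for II. By a position we mean a finite sequence of
complete rounds played according to it. For a position $t$, let $V_t$ be the
union of the last family played by II, with $V_\varnothing=X$. Well-order the
successors of each position, that is, its extensions by one round.

For $K\in\K(X)$, put $t_0(K)=\varnothing$. If $t_n(K)$ is defined and has a
successor $s$ with $K\subseteq V_s$, let $t_{n+1}(K)$ be the least such
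successor. If all $t_n(K)$ are defined, they form a run won by II, and so
$K\in\cA$.

Call a cell $\cU$ \emph{$n$-stable} if $t_n$ is defined and constant on
$\vt{\cU}$. A \emph{shrinking} of $\cU$ is obtained by replacing each member by a
nonempty open subset of it. Shrinking preserves $n$-stability. We claim that
\begin{equation}\label{eq:stable}
\text{every cell has an $n$-stable shrinking.}
\end{equation}
This is trivial for $n=0$. For the inductive step, let $\cU$ be $n$-stable, with
constant value $t$. Every point of $\bigcup\cU$ belongs to a member of
$\vt{\cU}$, so $\bigcup\cU\subseteq V_t$. Hence I may play $\cV\cup\cU$ at $t$,
where $\cV$ is the last move of II (or $\cV=\varnothing$ if $n=0$). The answer of
II gives a successor $s$ of $t$ such that $V_s$ meets every member of $\cU$. Let
$s$ be the \emph{least} successor with this property, and put
\[
\cU'=\{U\cap V_s:U\in\cU\}.
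\]
Let $K\in\vt{\cU'}$. Then $K\subseteq V_s$. If $K\subseteq V_{s'}$ for a
successor $s'$ of $t$, then $V_{s'}$ meets every member of $\cU$, so $s'$ does
not precede $s$. Thus $t_{n+1}(K)=s$, which proves \eqref{eq:stable}.

Let $\cD_n$ be the union of the sets $\K(\bigcup\cU)$ over all cells $\cU$ whose
subfamilies are all $n$-stable. It is open and hereditary. Applying
\eqref{eq:stable} to each subfamily in turn, we can shrink any cell to one of
this kind, so $\cD_n$ is dense. A compact subset of $\bigcup\cU$ belongs to
$\vt{\cU'}$ for some $\cU'\subseteq\cU$, so $t_n$ is defined on $\cD_n$. Hence
$\bigcap_n\cD_n\subseteq\cA$.

Conversely, suppose that $\bigcap_n\cD_n\subseteq\cA$, with each $\cD_n$ dense,
open and hereditary. In round $n$, player II chooses a finite set
$F\in\vt{\cU_n}\cap\cD_n$. All subsets of $F$ lie in the open set $\cD_n$. So a
cell $\cV_n$ of sufficiently small neighbourhoods of the points of $F$ is a legal
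move and satisfies $\K(\bigcup\cV_n)\subseteq\cD_n$. This strategy wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choquet}]
Let $\I$ be hereditary and contain $\bigcap_n\cG_n$, where each $\cG_n$ is dense
and open. Let $\tau$ be a strategy witnessing that $\K(X)$ is Choquet. When I
plays $\cU_n$ in $\Gamma(\I)$, player II submits $\vt{\cU_n}\cap\cG_n$ to $\tau$
and chooses $\cV_n$ with $\vt{\cV_n}$ inside the answer. At the end of the run
there is $L\in\bigcap_n\vt{\cV_n}$. For every compact
$K\subseteq\bigcap_n\bigcup\cV_n$ we have
\[
K\cup L\in\bigcap_n\vt{\cV_n}\subseteq\bigcap_n\cG_n\subseteq\I,
\]
and so $K\in\I$. Thus II wins. By Theorem~\ref{thm:game}, $\I$ contains a
countable intersection of dense open hereditary sets. This intersection is dense,
because Choquet spaces are Baire.

If $X$ is \v Cech-complete, then $X=\bigcap_nG_n$ for open subsets $G_n$ of a
compact space $X'$. Then $\K(X)=\bigcap_n\K(G_n)$ is a $G_\delta$ subset of the
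compact space $\K(X')$. It is therefore \v Cech-complete, and hence Choquet.
\end{proof}

We turn to metrizable spaces. The plan is to place a compact set $K\subseteq X$
inside a generic compact subset of the completion. Guided by this set, we then
enlarge $K$ within $X$ by a sequence of compact pieces which accumulate only
on~$K$.

\begin{proposition}\label{prop:sufficient}
If $X$ is metrizable and $\K(X)$ is productively Baire, then $X$ is an MZ space.
\end{proposition}

\begin{proof}
Put $P=\K(X)$ and $Z=\K(\wh X)$. In this proof the sets $\vt{\cU}$ are formed in
$Z$. Let $\I\subseteq P$ be comeager and hereditary. Choose dense open sets
$\cG_n\subseteq Z$ with $P\cap\bigcap_n\cG_n\subseteq\I$.

By Lemma~\ref{lem:generic}(i), comeager many $N\in Z$ are $M$-generic for some
model $M$ containing $X$, the metric space $\wh X$ and the sequence $(\cG_n)$.
The compact subsets of these sets $N$ form a comeager hereditary family. By
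Theorem~\ref{thm:choquet}, it contains a dense hereditary $G_\delta$ subset $\cH$
of $Z$. The set $\cH\cap P$ is hereditary, $G_\delta$ and comeager in $P$. It is
dense because $P$ is Baire. It remains to prove that $\cH\cap P\subseteq\I$.

Let $K\in\cH\cap P$. Since $\I$ is nonempty and hereditary, we may assume that
$K\neq\varnothing$. Fix $N\supseteq K$ and $M$ as above. Write $K_\varepsilon$
for the open $\varepsilon$-neighbourhood of $K$ in $\wh X$. We construct
$C_n\in P$ and open sets $W_n\supseteq K$ in $\wh X$ such that:
\begin{enumerate}
\item[(A)] $(N,C_n)$ is $M$-generic in $Z\times P$;
\item[(B)] $W_{n+1}\subseteq W_n\cap K_{2^{-n}}$ and
$C_n\subseteq C_{n+1}\subseteq C_n\cup W_{n+1}$;
\item[(C)] every compact $L$ with $C_{n+1}\subseteq L\subseteq C_n\cup W_{n+1}$
belongs to $\cG_n$.
\end{enumerate}
Take $W_0=\wh X$, and obtain $C_0$ from Lemma~\ref{lem:extend}.

Given $C_n$ and $W_n$, choose a rational $\varepsilon\in(0,2^{-n})$ with
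$K_\varepsilon\subseteq W_n$. Consider tuples $(\cC,\cV_1,\ldots,\cV_r)$,
$r\geq0$, of finite families of nonempty open subsets of $\wh X$. For
$J\subseteq\{1,\ldots,r\}$, write $\cV_J=\bigcup_{i\in J}\cV_i$. Call the tuple
\emph{good} if
\[
\diam\bigcup\cV_i<\varepsilon\ \text{ for all }i,
\qquad
\vt{\cC\cup\cV_J}\subseteq\cG_n\ \text{ for all }J.
\]
Its \emph{box} is the nonempty open set
$\vt{\cV_1\cup\cdots\cup\cV_r}\times(P\cap\vt{\cC})$.

The boxes of good tuples form a dense family in $Z\times P$. Indeed, every
nonempty open set contains one of the form
$\vt{U_1,\ldots,U_r}\times(P\cap O)$, where $\diam U_i<\varepsilon$ and
$O\subseteq Z$ is nonempty and open. By Lemma~\ref{lem:maps}, the set
\[
\Bigl\{(F_0,\ldots,F_r)\in Z^{r+1}:
F_0\cup\bigcup_{i\in J}F_i\in\cG_n\text{ for all }J\subseteq\{1,\ldots,r\}\Bigr\}
\]
is dense and open. Its intersection with
$O\times\vt{U_1}\times\cdots\times\vt{U_r}$ therefore contains a product
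$\vt{\cC}\times\vt{\cV_1}\times\cdots\times\vt{\cV_r}$. By the same lemma, the
corresponding tuple is good and its box lies in the given open set.

This dense family belongs to $M$. By (A) and elementarity, $(N,C_n)$ lies in the
box of a good tuple $(\cC,\cV_1,\ldots,\cV_r)\in M$. Put
\[
J=\Bigl\{i:K\cap\bigcup\cV_i\neq\varnothing\Bigr\},
\qquad W_{n+1}=\bigcup\cV_J.
\]
Since $K\subseteq N$, we have $K\subseteq W_{n+1}\subseteq K_\varepsilon$. As $J$
is a finite set of integers, $\cV_J\in M$. Lemma~\ref{lem:extend}, applied to the
point $(N,C_n)$, gives $F\in P\cap\vt{\cV_J}$ such that $(N,C_n,F)$ is
$M$-generic. Put $C_{n+1}=C_n\cup F$. Then (B) is clear, and (A) for $n+1$
follows from Lemmas~\ref{lem:maps} and~\ref{lem:generic}(iii). A set $L$ as in
(C) contains both $C_n\in\vt{\cC}$ and $F\in\vt{\cV_J}$, and it is covered by
$\cC\cup\cV_J$. So $L\in\vt{\cC\cup\cV_J}\subseteq\cG_n$. This completes the
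construction.

Let $L=K\cup\bigcup_nC_n\subseteq X$. By (B),
\[
C_{n+1}\subseteq L\subseteq C_n\cup W_{n+1}\qquad\text{for all }n.
\]
Every neighbourhood of the compact set $K$ contains some $W_{n+1}$, and $C_n$ is
compact. Hence $L$ is compact. By (C), $L\in P\cap\bigcap_n\cG_n\subseteq\I$, and
heredity gives $K\in\I$.
\end{proof}

For the converse we need a version of the Fleissner--Kunen construction
\cite{FK78} with an arbitrary Baire space as the first factor. The facts on
stationary sets used below can be found in \cite[Chapter~8]{Je03}.

\begin{lemma}\label{lem:FK}
Let $T$ be an infinite Baire space and let $\lambda=|T|^+$. For each $w\in T$,
let $E_w\subseteq\lambda$ be a stationary set of ordinals of cofinality $\omega$.
Then $\{(w,f):\sup f\in E_w\}$ is nonmeager in $T\times\lambda^\omega$.
\end{lemma}

\begin{proof}
Let $G$ be a countable intersection of dense open subsets of
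$T\times\lambda^\omega$, with sections $G_w\subseteq\lambda^\omega$. For
$F\subseteq\lambda^\omega$, let $F^*$ be the set of suprema of those $f\in F$
which have no largest value.

Let $Q\subseteq\lambda$ be a club. Comeager many $f$ have the property that for
each $n$ there are $k$ and $\gamma\in Q$ with $f(n)<\gamma<f(k)$. Since
$T\times\lambda^\omega$ is Baire, some $G_w$ contains such an $f$, and then
$\sup f\in Q\cap G_w^*$. Thus $\bigcup_wG_w^*$ is stationary. As $|T|<\lambda$,
we can fix $w$ such that $G_w^*$ is stationary. Write $G_w=\bigcap_nO_n$ with
$O_n$ open.

Call $s\in\lambda^{<\omega}$ \emph{large} if $(G_w\cap[s])^*$ is stationary. The
empty sequence is large. Given a large $s$, $n\in\omega$ and $\alpha<\lambda$,
there is a large proper extension $t=t(s,n,\alpha)$ of $s$ such that
\[
[t]\subseteq O_n\qquad\text{and}\qquad\max t>\alpha.
\]
Indeed, for each $\delta>\alpha$ in $(G_w\cap[s])^*$, choose a witnessing
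sequence and an initial segment $t_\delta\supsetneq s$ of it with the two
displayed properties. Then $\max t_\delta<\delta$. By Fodor's lemma,
$\max t_\delta$ is constant on a stationary set. Fewer than $\lambda$ finite
sequences have a given maximum, so $t_\delta$ is constant on a stationary set.
This constant value is large.

For club many $\delta<\lambda$, we have $t(s,n,\alpha)\in\delta^{<\omega}$
whenever $s\in\delta^{<\omega}$ is large, $n\in\omega$ and $\alpha<\delta$. Take
such a $\delta\in E_w$ and a sequence $(\alpha_n)$ cofinal in $\delta$. Put
$s_0=\varnothing$ and $s_{n+1}=t(s_n,n,\alpha_n)$. Then $f=\bigcup_ns_n$ belongs
to $G_w$ and $\sup f=\delta\in E_w$. So $G$ meets the set in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
(a)$\Rightarrow$(b). A space with a dense productively Baire subspace is
productively Baire. By Proposition~\ref{prop:sufficient} and Krom's theorem, it
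therefore suffices to show that $Z\times\K(X\times Y)$ is Baire for every
metrizable Baire space $Z$. The natural map
\[
\varphi:\wh Z\times\K(\wh X\times Y)\longrightarrow\wh Z\times\K(\wh X)
\]
is continuous and open by Lemma~\ref{lem:maps}. Fix a compatible complete metric
on its domain. Let $O$ be a nonempty open subset and $G_n$ be dense open subsets
of the domain.

The set $\varphi(O\cap\bigcap_nG_n)$ is comeager in $\varphi(O)$. To see this,
put $O_{-1}=O$. In the Banach--Mazur game on $\varphi(O)$, let II answer the
$n$th move $W_n$ by $\varphi(O_n)$, where $O_n$ is nonempty and open,
$\diam O_n<2^{-n}$, and
\[
\overline{O_n}\subseteq O_{n-1}\cap\varphi^{-1}(W_n)\cap G_n.
\]
The sets $O_n$ shrink to a point $a\in O\cap\bigcap_nG_n$, and
$\bigcap_n\varphi(O_n)=\{\varphi(a)\}$ by continuity. So the Banach--Mazur
theorem applies.

It follows that $\varphi(O\cap\bigcap_nG_n)$ meets the dense Baire subspace
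$Z\times\K(X)$. Hence $O\cap\bigcap_nG_n$ meets its preimage
$Z\times\K(X\times Y)$, which is therefore Baire.

\smallskip
(b)$\Rightarrow$(a). Suppose that (a) fails. By Krom's theorem and
\eqref{eq:split}, there are a nonempty metrizable Baire space $Z_0$ and a cell
$\{U_1,\ldots,U_r\}$ in $X$ such that $Z_0\times\prod_{i\leq r}\vt{U_i}$ is
meager in itself. Let $j\geq1$ be least such that
$Z_0\times\prod_{i\leq j}\vt{U_i}$ is meager in itself. Let $Z$ be a nonempty
open Baire subspace of $Z_0\times\prod_{i<j}\vt{U_i}$, and put $U=U_j$. Then
\begin{equation}\label{eq:meager}
Z\times(\K(U)\setminus\{\varnothing\})
\text{ is meager in itself, and hence in }\wh Z\times\K(\wh X).
\end{equation}

Choose an open $V\subseteq\wh X$ with $V\cap X=U$, and put
\[
T=V\times Z\times2^\omega\ \subseteq\ T'=\wh X\times\wh Z\times2^\omega.
\]
The space $T$ is Baire and is dense in an open subset of $T'$. Let
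$\lambda=|T|^+$, and choose pairwise disjoint stationary sets
$E_w\subseteq\lambda$, $w\in T$, of ordinals of cofinality $\omega$. Define
\begin{gather*}
Y=\wh Z\times2^\omega\times\lambda^\omega,
\qquad\Omega=\wh X\times Y=T'\times\lambda^\omega,\\
S=\{(w,f)\in T\times\lambda^\omega:\sup f\in E_w\},
\qquad X'=(X\times Y)\cup S.
\end{gather*}
The set $X\times Y$ is dense in $\Omega$, so $X'$ has no isolated points. By
Lemma~\ref{lem:FK}, $S$ is nonmeager in $\Omega$, and hence in $X'$. It is
contained in the open subset $U'=X'\cap(V\times Y)$ of $X'$.

We show that $S\times\vt{U'}$ is meager in $\Omega\times\K(\Omega)$, and hence in
$X'\times\K(X')$. Otherwise, by Lemma~\ref{lem:generic}(i), it contains a pair
$(a,L)$ which is $M$-generic for a model $M$ containing all the objects just
defined. Write $a=(w,f)$, and let $b=(w',f')\in L$. Since $T'$ has no isolated
points, the condition that the $T'$-coordinate of $a$ lies outside the projection
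of $L$ to $T'$ is dense and open. So $w'\neq w$. On the other hand,
Lemma~\ref{lem:generic}(iii)--(v) gives
\[
\sup f'=\sup(M\cap\lambda)=\sup f\in E_w.
\]
The stationary sets are disjoint, so $b\notin S$. As $L\subseteq U'$, it follows
that $L\subseteq U\times Y$. The $\wh Z$-coordinate of $a$ and the projection of
$L$ to $\wh X$ thus form a point of the meager set in \eqref{eq:meager}. That set
belongs to $M$, while this point is $M$-generic by Lemmas~\ref{lem:maps}
and~\ref{lem:generic}(iii). This is a contradiction.

By Lemma~\ref{lem:avoid}, $\K(X'\setminus S)$ is comeager in $\K(X')$. By
Lemma~\ref{lem:necessary}, $X'$ is not an MZ space, so (b) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:separable}]
Necessity is part of Lemma~\ref{lem:necessary}. Conversely, $\K(X)$ is second
countable. If it is Baire, then it is productively Baire, and
Proposition~\ref{prop:sufficient} applies.
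\end{proof}

\section{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(i)]
Let $E\subseteq\omega_1$ be stationary with stationary complement, and let
$B\subseteq2^\omega$ be a Bernstein set. In
$\Omega=2^\omega\times\omega_1^\omega$, put
\[
X_0=2^\omega\times\{f:\sup f\in E\},\qquad
S=B\times\{f:\sup f\notin E\},\qquad X=X_0\cup S.
\]
Any given parameter belongs to a model $M$ with $M\cap\omega_1\in E$, and also to
one with $M\cap\omega_1\notin E$.

Let $O$ be a nonempty open subset and $\cG$ a comeager subset of $\K(\Omega)$.
Take a model $M$ containing $\Omega$, $O$ and $\cG$, with $M\cap\omega_1\in E$.
By Lemma~\ref{lem:generic}, there is an $M$-generic $L\in O$, and it satisfies
$L\in\cG$ and $L\subseteq X_0$. Hence $\K(X)$ is a dense Baire subspace of
$\K(\Omega)$. In particular, $X$ is dense in $\Omega$, so it has weight
$\omega_1$ and no isolated points.

The same argument, with $M\cap\omega_1\notin E$, shows that
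$\{f:\sup f\notin E\}$ is a dense Baire subspace of $\omega_1^\omega$. The space
$B$ is Baire, second countable and dense in $2^\omega$. So $S$ is Baire and dense
in $\Omega$, and therefore nonmeager in $X$.

Suppose that $(a,L)\in S\times\vt X$ is $M$-generic in $\Omega\times\K(\Omega)$
for some model $M$. Since $a\in S$, Lemma~\ref{lem:generic} gives
$M\cap\omega_1\notin E$, and then $L\subseteq S$. The projection of $L$ to
$2^\omega$ is thus a nonempty subset of $B$. It is $M$-generic in $\K(2^\omega)$,
hence perfect, which is impossible. By Lemma~\ref{lem:generic}(i),
$S\times\vt X$ is meager. Lemmas~\ref{lem:avoid} and~\ref{lem:necessary} show
that $X$ is not an MZ space.
\end{proof}

For the second example we use the Kuratowski--Mycielski theorem
\cite[19.1]{Ke95}. It says that if $R$ is a comeager binary relation on a
nonempty perfect Polish space, then comeager many compact sets, and in particular
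some Cantor set, have all their pairs of distinct points in $R$.

\begin{lemma}\label{lem:A}
There is a set $A\subseteq2^\omega$ with nonmeager complement such that $\K(A)$
is a dense Baire subspace of $\K(2^\omega)$. For such a set, $\K(A)$ is not
Choquet.
\end{lemma}

\begin{proof}
Identify $2^\omega$ with its square. Call a compact set \emph{thin} if it meets
each vertical line at most once. Thin sets are comeager in $\K(2^\omega)$, by the
Kuratowski--Mycielski theorem. Let $(R_\alpha)_{\alpha<\mathfrak c}$ list the
dense $G_\delta$ subsets of $2^\omega$. Let $(\cB_\alpha)_{\alpha<\mathfrak c}$
list the dense $G_\delta$ subsets of nonempty open subsets of
$\K(2^\omega)\setminus\{\varnothing\}$. The same theorem, applied to the relation
of being disjoint and both thin, shows that each $\cB_\alpha$ contains
$\mathfrak c$ pairwise disjoint thin sets. By the Kuratowski--Ulam theorem, each
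$R_\alpha$ has $\mathfrak c$ points on some vertical line.

We can therefore choose recursively a thin set $L_\alpha\in\cB_\alpha$ missing
$\{y_\beta:\beta<\alpha\}$, and a point
$y_\alpha\in R_\alpha\setminus\bigcup_{\beta\leq\alpha}L_\beta$. Put
$A=2^\omega\setminus\{y_\alpha:\alpha<\mathfrak c\}$. Then $\K(A)$ meets every
$\cB_\alpha$ and the complement of $A$ meets every $R_\alpha$, as required.

A dense Choquet subspace of a Polish space is comeager \cite[8.17]{Ke95}. Since
$2^\omega$ is an MZ space, Lemma~\ref{lem:necessary} shows that $\K(A)$ is not
comeager in $\K(2^\omega)$. So it is not Choquet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
Let $\pi:G\to2^\omega$ be the Gleason cover \cite{Gl58}. The space $G$ is compact
and extremally disconnected, so its convergent sequences are eventually constant.
The map $\pi$ is a continuous irreducible surjection, so each nonempty open
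subset of $G$ contains the preimage of a nonempty open set. Take $A$ from
Lemma~\ref{lem:A}. Let $S$ consist of one point from each fibre $\pi^{-1}(y)$
with $y\notin A$, and put
\[
X=\pi^{-1}(A)\cup S.
\]

Let $\rho:X\to2^\omega$ be the restriction of $\pi$, and let
$\tilde\rho:\K(X)\to\K(2^\omega)$ be the induced map. Both maps are continuous
and have dense range. For both, each nonempty open subset of the domain contains
the preimage of a nonempty open set. For $\tilde\rho$ this follows from
\[
\tilde\rho^{-1}(\vt{V_1,\ldots,V_r})=\vt{\rho^{-1}(V_1),\ldots,\rho^{-1}(V_r)}.
\]
Thus $X$ and $\K(X)$ have countable $\pi$-bases, and in particular $X$ is
separable. It also follows, for both maps, that preimages of dense open sets are
dense and open. Finally, each dense open subset $D$ of the domain contains the
preimage of a dense open set, namely of the union of all open sets whose
preimages lie in $D$.

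Consequently, every comeager subset of $X$ contains the preimage of a comeager
subset of $2^\omega$, and so meets $S$. Hence $S$ is nonmeager. Likewise, the
intersection of a nonempty open set and a comeager set in $\K(X)$ contains
$\tilde\rho^{-1}(O\cap\cG)$ for some nonempty open $O$ and some comeager $\cG$ in
$\K(2^\omega)$. For $C\in\K(A)\cap O\cap\cG$, the compact set
$\pi^{-1}(C)\subseteq X$ belongs to this preimage. So $\K(X)$ is Baire. Having a
countable $\pi$-base, it is productively Baire.

For comeager many $L\in\K(X)$, the set $\rho(L)$ has no isolated points. Suppose
that such an $L$ contains a point $a\in S$. Choose $x_n\in L$ with
$\rho(x_n)\neq\rho(a)$ and $\rho(x_n)\to\rho(a)$. Every cluster point of $(x_n)$
in the compact set $L$ lies in $\rho^{-1}(\rho(a))=\{a\}$. Hence $x_n\to a$,
which is impossible in $G$. Thus $\K(X\setminus S)$ is comeager, and by
Lemma~\ref{lem:necessary}, $X$ is not an MZ space.
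\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba26}
P.~Banáš, \emph{Comeager hereditary families of compact sets are big},
preprint (2026), arXiv:2608.13523.

\bibitem{FK78}
W.~G. Fleissner and K.~Kunen, \emph{Barely Baire spaces},
Fund. Math. \textbf{101} (1978), 229--240.

\bibitem{Gl58}
A.~M. Gleason, \emph{Projective topological spaces},
Illinois J. Math. \textbf{2} (1958), 482--489.

\bibitem{Je03}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem{Ke95}
A.~S. Kechris, \emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{Kr74}
M.~R. Krom, \emph{Cartesian products of metric Baire spaces},
Proc. Amer. Math. Soc. \textbf{42} (1974), 588--594.

\bibitem{MZ05}
É.~Matheron and M.~Zelený, \emph{Rudin-like sets and hereditary families of
compact sets}, Fund. Math. \textbf{185} (2005), 97--116.

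\bibitem{MZ07}
É.~Matheron and M.~Zelený, \emph{Descriptive set theory of families of small
sets}, Bull. Symbolic Logic \textbf{13} (2007), 482--537.

\bibitem{Mo06}
W.~B. Moors, \emph{The product of a Baire space with a hereditarily Baire metric
space is Baire}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2161--2163.

\bibitem{Ox61}
J.~C. Oxtoby, \emph{Cartesian products of Baire spaces},
Fund. Math. \textbf{49} (1961), 157--166.

\end{thebibliography}

\end{document}
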